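# Global complexity of Sobolev gradient methods for the Gross–Pitaevskii ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove explicit convergence bounds, valid from the first step, for the standard iterations for the defocusing Gross–Pitaevskii ground state. They cover the energy-adaptive Sobolev gradient method, the Bao–Du normalized gradient flow, and the $H^1$ and $a_0$ methods with an explicit shift. The energy error is $O(1/n)$ with no dependence on a spectral gap, and it also decays exponentially with an explicit rate and prefactor. The bounds hold in the continuum and, with the same constants, for monotone discretizations. The shift cannot be dropped: for every domain, potential and positive coupling, the unshifted $H^1$ and $a_0$ methods fail to reach the ground state from some strictly positive initial datum, for every sufficiently small step. The convergence proofs use the relative entropy of the ground-state density with respect to the current density.

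## 1. Introduction

### 1.1 The problem and the methods

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded connected Lipschitz domain, let $0\le V\in L^\infty(\Omega)$, and let $\beta\ge0$. Functions are real-valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\hat z=z/\|z\|$. The problem is to minimize

$$E(u)=\int|\nabla u|^2+Vu^2+\tfrac\beta2u^4\qquad\text{on}\qquad\mathcal M=\{u\in H_0^1(\Omega):\|u\|=1\}.$$

This is twice the energy of [CLLZ1]. Our step sizes agree with theirs.

Put $H_u=-\Delta+V+\beta u^2$. We use the following standard facts [CCM, HJ]. The minimizer is unique up to sign, and we take $u_*>0$. It satisfies $H_{u_*}u_*=\lambda_*u_*$, where $\lambda_*$ is the lowest eigenvalue of $H_{u_*}$ and is simple. Write $E_*=E(u_*)$, and let $\delta>0$ be the gap between the first two eigenvalues of $H_{u_*}$.

For a metric operator $P$, with $\|z\|_P^2=\langle Pz,z\rangle$, the Sobolev gradient method is

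$$g(u)=P^{-1}(H_uu-\gamma u),\qquad u_{n+1}=\frac{u_n-\tau_ng(u_n)}{\|u_n-\tau_ng(u_n)\|},\tag{1}$$

where $\gamma=\gamma(u)$ is determined by $(g(u),u)=0$. The choices $P=-\Delta$, $P=-\Delta+V$ and $P=H_{u_n}$ give the $H^1$, $a_0$ and $a_u$ schemes. The choice $P=H_{u_n}+1/\Delta t$ with $\tau_n=1$ gives the backward Euler scheme of Bao and Du [BD],

$$u_{n+1}\propto(1+\Delta t\,H_{u_n})^{-1}u_n.$$

### 1.2 Previous results

*Convergence to critical points.* Chen, Lu, Lu and Zhang [CLLZ1, CLLZ2] proved energy decay and subsequential convergence to critical points for the $H^1$ and $a_0$ schemes. They left global convergence to the ground state open [CLLZ1, §3.1]. Zheng and Zhang [ZZ] proved convergence of the whole sequence to a critical point after spatial discretization.

*Local rates.* Linear convergence near the ground state, including sharp asymptotic rates, is established in [Z, H, CLLZ1, FT, ZZ].

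*Convergence to the ground state from nonnegative data.* This is known for the damped $a_u$ scheme [HP, HLP], the damped $J$-method [AHP], and the Bao–Du scheme under a time-step restriction [FTW]. Li, Zheng and Zhang [LZZ] recently gave the first such result for a method that inverts only a shifted Laplacian. Their method is a new splitting scheme, and its admissible step tends to zero under mesh refinement. They list convergence to critical points as the best global result for the $H^1$ and $a_0$ schemes.

These results identify the limit or give a rate near it. To my knowledge, none gives an explicit bound on the number of iterations needed to approach the ground state.

### 1.3 New results

Let $\rho=u_*^2$. For $0\le z\in L^2$ define

$$D(z)=\int\rho\log\frac{u_*}{z}.$$

For $z\in\mathcal M$ this is half the Kullback–Leibler divergence of $\rho$ from $z^2$, so it is nonnegative. Given $u_0$, set

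$$E_0=E(u_0),\qquad \Lambda=\max\{4E_0,\ \beta\|u_0\|_\infty^2\},\qquad E_\sigma(z)=E(z)+\sigma\|z\|^2.$$

We treat two families of methods, both with steps $\tau_n\in(0,1]$.

**(F) Fixed metrics.** Here $P=-\Delta+V_1+\sigma$, where $0\le V_1\le V$, $u_0$ is bounded, and
$$\sigma\ge\|V-V_1\|_\infty+3\Lambda.$$
The steps are arbitrary. The cases $V_1=0$ and $V_1=V$ are the shifted $H^1$ and $a_0$ schemes.

**(A) Adaptive metrics.** Here $P=H_{u_n}+\sigma$ with any $\sigma\ge0$. With $g_n=g(u_n)$, the steps satisfy the Armijo test
$$E_\sigma(u_n-\tau_ng_n)\le E_\sigma(u_n)-\tfrac13\tau_n\|g_n\|_P^2.\tag{2}$$
By Lemma 8, (2) holds for all steps below an explicit threshold, and for all $\tau_n\le1$ if $\sigma\ge2\Lambda$.

**Theorem 1 (global rates).** *Let $0\le u_0\in\mathcal M$ and run a method of type (F) or (A). Put*

$$S=E_0+\sigma,\qquad K=D(u_0)+\log\frac{E_0+\sigma}{E_*+\sigma},\qquad \bar\delta=\min\{\delta,E_*+\sigma\},\qquad T_n=\sum_{k<n}\tau_k.$$

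*Then, for every $n\ge1$,*

$$\boxed{\;E(u_n)-E_*\le S\,\min\left\{\frac{8K}{T_n},\ \exp\Big(4K-\frac{\bar\delta\,T_n}{80\,S}\Big)\right\}.\;}$$

*Moreover, $\|\nabla(u_n-u_*)\|^2\le(1+2\lambda_*/\delta)(E(u_n)-E_*)$. Even if $D(u_0)=\infty$, one has $D(u_1)<\infty$, and the theorem applies starting from $u_1$.*

The first bound contains no spectral gap. This matters for multi-well and disordered potentials, where $\delta$ can be exponentially small. It is a nonlinear counterpart of the gap-free bounds for the power method [KW].

For the Bao–Du scheme, the time step can also be chosen independently of the initial datum.

**Theorem 2 (Bao–Du scheme).** *Let $u_{n+1}\propto(H_{u_n}+\sigma)^{-1}u_n$, where $\sigma=1/\Delta t\ge0$. Assume*
$$\sigma+\lambda_*\ge3\beta\|u_*\|_\infty^2,$$
*which holds whenever $\Delta t\le1/(2\lambda_*)$. For every $0\le u_0\in\mathcal M$, the sequence $D(u_n)$ is nonincreasing, is finite for $n\ge1$, and satisfies*

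$$e^{D(u_{n+1})}-1\le\exp\Big(-\frac{\bar\delta}{50(\sigma+\lambda_*)}\Big)\big(e^{D(u_n)}-1\big).$$

*The iterates converge exponentially to $u_*$ in $H_0^1$.*

The next theorem answers negatively the question left open in [CLLZ1], for the schemes as defined there. It also shows that the shift in (F) must depend on the initial datum.

**Theorem 3 (failure of every fixed metric).** *Let $\beta>0$, and fix $P=-\Delta+U$ with any $0\le U\in L^\infty$. There are $B,\tau_0>0$ with the following property. For every constant step $\tau\in(0,\tau_0]$ there is a strictly positive $u_0\in\mathcal M$, with $\|u_0\|_{H^1}+\|u_0\|_\infty\le B$, whose iterates (1) satisfy*
$$E(u_n)\ge E_*+\delta\qquad\text{for all }n.$$

Theorems 1 and 2 hold unchanged for monotone discretizations (Section 5). The following consequence involves only the problem data.

**Corollary 4.** *Let $\Omega=(0,1)^d$, $\beta\ge1$ and $A=\beta+\|V\|_\infty$. Start from $u_0=\prod_i\sqrt2\sin\pi x_i$, and use $P=-\Delta+\|V\|_\infty+3\Lambda$ and $\tau_n=1$. Then*
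$$E(u_n)-E_*\le C\,\frac{A\log(2A/\beta)}{n}$$
*with an absolute constant $C$. The same bound holds for the second-order finite-difference problem on every uniform grid, where one step costs $O(1)$ fast sine transforms.*

Here $E_*\ge\beta/2$. So if $\|V\|_\infty=O(\beta)$, relative energy error $\varepsilon$ is reached in $O(1/\varepsilon)$ steps, uniformly in $\beta$, the mesh, and the shape of $V$.

*Origin of the method.* Relative entropy is the classical Lyapunov function for mirror descent [BT], and imaginary-time evolution is known to be a Fisher–Rao gradient flow [N]. The iterations (1) are not mirror descent steps. We control the entropy across an elliptic solve by Picone's identity, whose discrete form was used for uniqueness in [HLP].

*Scope.* We do not treat rotation. The exponent in Theorem 1 can be smaller than the sharp asymptotic one in [H, ZZ]. We do not settle convergence of the Bao–Du scheme for arbitrary $\Delta t$.

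## 2. Preliminaries

Let $h_u$ be the bilinear form of $H_u$, and abbreviate $h_u(z)=h_u(z,z)$. Put

$$\lambda(u)=h_u(u),\qquad e(u)=E(u)-E_*,\qquad Q(z)=h_{u_*}(z)-\lambda_*\|z\|^2,\qquad N(u)=\tfrac\beta2\|u^2-\rho\|^2.$$

Then $E(u)\le\lambda(u)\le2E(u)$ and $Q(z)\ge\delta(\|z\|^2-(z,u_*)^2)\ge0$. Expanding the square gives

$$E(z)-E(u)=h_u(z)-h_u(u)+\tfrac\beta2\|z^2-u^2\|^2.\tag{3}$$

Applying (3) to $u\in\mathcal M$ and $u_*$, in both orders, yields

$$e(u)=Q(u)+N(u),\qquad \lambda(u)-h_u(u_*)=e(u)+N(u).\tag{4}$$

The function $u_*$ is bounded, and

$$\beta\rho\le\lambda_*.\tag{5}$$

For $\beta>0$ this follows by testing its equation with $(u_*-\sqrt{\lambda_*/\beta})_+$.

If $0\le u\in\mathcal M$, then $\|u-u_*\|^2=2-2(u,u_*)\le2(1-(u,u_*)^2)$. Since $Q(u-u_*)=Q(u)$, we get

$$\|u-u_*\|^2\le2Q(u)/\delta,\qquad\|\nabla(u-u_*)\|^2\le(1+2\lambda_*/\delta)Q(u).\tag{6}$$

Together with (4), this proves the $H^1$ estimate in Theorem 1.

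For $w>0$, let $v(w)$ be the variance of $\log(w/u_*)$ under the probability measure $\rho\,dx$. It does not change when $w$ is rescaled.

**Lemma 5 (Picone inequality with remainder).** *Let $w\in H_0^1$ solve $-\Delta w+Uw=f$, where $0\le U\in L^3$, $0\le f\in L^2$ and $f\not\equiv0$. Then $w>0$, $\log(w/u_*)\in L^2(\rho\,dx)$, and*
$$\int\rho\,\frac fw+\delta\,v(w)\le\int|\nabla u_*|^2+U\rho.$$

*Proof.* By the maximum principle and the weak Harnack inequality, $w$ and $u_*$ are locally bounded below by positive constants. Hence $y=\log(w/u_*)\in H^1_{\rm loc}$. Testing with $\rho/(w+\varepsilon)\in H_0^1$ gives

$$\int\frac{\rho f}{w+\varepsilon}+\int\Big|\nabla u_*-\frac{u_*\nabla w}{w+\varepsilon}\Big|^2=\int|\nabla u_*|^2+\int U\rho\,\frac w{w+\varepsilon}.$$

By Fatou's lemma, the claimed inequality holds with $\int\rho|\nabla y|^2$ in place of $\delta v(w)$.

Let $y_k$ be $y$ truncated at $\pm k$. The functions $u_*y_k$ and $u_*y_k^2$ belong to $H^1$ and are dominated by multiples of $u_*$, so they belong to $H_0^1$. Testing the equation of $u_*$ with $u_*y_k^2$ gives
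$$\int\rho|\nabla y_k|^2=Q(u_*y_k)\ge\delta\operatorname{Var}_\rho(y_k).$$
Write the variance as $\frac12\iint(y_k(x)-y_k(x'))^2\rho(x)\rho(x')$ and let $k\to\infty$. Monotone convergence shows that $y\in L^2(\rho\,dx)$ and $\delta v(w)\le\int\rho|\nabla y|^2$. ∎

**Lemma 6.** *If $0<z\in\mathcal M$ and $v(z)<\infty$, then*
$$\delta\min\{D(z),\tfrac14\}\le4Q(z)+\delta v(z).$$

*Proof.* Put $y=\log(z/u_*)$, $D=-\int\rho y$, $v=v(z)$ and $a=\|z-u_*\|^2$. Then $\int\rho(e^y-1)^2=a$ and $\int\rho(e^y-1)=-a/2$. Integrating the elementary inequality
$$e^y-1-y\le\tfrac12y^2+\tfrac12(e^y-1)^2$$
gives $D\le a+\frac12(v+D^2)$. If $D\le1$, it follows that $D\le2a+v$.

If $D>1$, use the $1$-Lipschitz function $\phi(t)=(1-e^t)_+$:
$$1-e^{-1}\le\phi(-D)\le\|\phi(y)\|_{L^2(\rho)}+\sqrt v\le\sqrt a+\sqrt v\le\sqrt{\tfrac32(2a+v)}.$$
Thus $2a+v\ge\frac14$. In both cases (6) completes the proof. ∎

**Lemma 7.** *If $a\ge0$ and $0\le x'\le x-a\min\{x,1\}$, with $x\geq 0$, then $e^{x'}-1\le e^{-a}(e^x-1)$.*

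*Proof.* The function $\log(e^x-1)$ is increasing and concave on $(0,\infty)$, and its derivative is $(1-e^{-x})^{-1}\ge1/\min\{x,1\}$. ∎

## 3. Proof of Theorem 1

Consider one step from $u=u_n$ to $u_+=u_{n+1}$. Let $p$ be the bilinear form of $P$, and write

$$g=g(u),\quad G=p(g),\quad w=u-g,\quad z=u-\tau g=(1-\tau)u+\tau w,\quad s=\|z\|.$$

We abbreviate $e=e(u)$, $N=N(u)$ and $v=v(w)$. Testing $Pg=H_uu-\gamma u$ with $g$ and with $u$, and using $(g,u)=0$, gives

$$G=h_u(u,g),\qquad\gamma=\lambda(u)-p(g,u),\qquad(w,u)=1,\qquad s^2=1+\tau^2\|g\|^2.\tag{7}$$

Since $s\ge1$, normalization does not increase $E$ or $E_\sigma$.

### 3.1 Positivity and descent

**Lemma 8.**

1. *In case (F), every step satisfies $u\ge0$, $\beta u^2\le\Lambda$ and $E(u_+)\le E(u)-\tau G$. Also $p(g,u)^2\le E_0G$, and with $V_2=V-V_1$,*
$$Pw=qu,\qquad q:=\sigma+\gamma-V_2-\beta u^2\ge2\Lambda.$$
2. *In case (A), $Pw=(\sigma+\gamma)u$ with $\sigma+\gamma=p(w)>0$, so the iterates are nonnegative. Test (2) holds if*
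$$\tau\le\min\{\tfrac15,(3\beta C_4^4E_0)^{-1/3}\},$$
*where $\|f\|_{L^4}\le C_4\|\nabla f\|$ on $H^1_0$. If $\sigma\ge2\Lambda$, it holds for all $\tau\le1$.*

*Proof.* Let $M=\sqrt{\Lambda/\beta}$. When $\beta=0$, the upper bounds by $M$ are not needed.

(1) Assume inductively that $0\le u\le M$ and $E(u)\le E_0$. Then $h_u(g)\le G$, so (7) and Cauchy–Schwarz give $G\le\lambda(u)$. Because $g\perp u$,
$$p(g,u)=\int\nabla g\cdot\nabla u+V_1gu,\qquad\text{hence}\qquad p(g,u)^2\le GE(u)\le\lambda(u)^2.$$
Thus $0\le\gamma\le2\lambda(u)\le\Lambda$, and $q\ge2\Lambda$. The identity $Pw=qu$ follows from (1).

Since $\sigma-V_2\ge3\Lambda$, the function $t\mapsto(\sigma+\gamma-V_2-\beta t^2)t$ is nondecreasing on $[0,M]$. Therefore
$$0\le qu\le(\sigma+\gamma-\Lambda)M\le\sigma M.$$
The maximum principle gives $0\le w\le M$, and the same bounds follow for $z$ and $u_+$. Finally, by (3),
$$E(z)-E(u)=-2\tau G+\tau^2\Big(h_u(g)+\tfrac\beta2\int(u+z)^2g^2\Big)\le-2\tau G+\tau^2G,$$
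because $V_2+\beta u^2+\frac\beta2(u+z)^2\le V_2+3\Lambda\le\sigma$.

(2) The equation for $w$ follows from (1), and testing it with $w$ gives $\sigma+\gamma=p(w)$. Here $p(g,u)=G$, and as before $G\le\lambda(u)\le2E_0$. By (3),
$$E_\sigma(z)-E_\sigma(u)=-2\tau G+\tau^2G+\tfrac\beta2\tau^2\int(u+z)^2g^2.$$
Since $u+z=2u-\tau g$, the last term is at most $4\tau^2G+\tau^4\beta C_4^4G^2$. This gives the first threshold.

Now let $\sigma\ge2\Lambda$ and assume inductively that $0\le u\le M$. Then $\gamma=\lambda(u)-G\le\beta M^2$, and
$$(\sigma+\beta u^2)M-(\sigma+\beta M^2)u=(M-u)(\sigma-\beta uM)\ge0.$$
So the constant $M$ is a supersolution, and $w,z,u_+\le M$. It follows that
$$\tfrac\beta2(u+z)^2\le\beta u^2+\Lambda\le\tfrac23(\beta u^2+\sigma).$$
The last term in the energy identity is then at most $\frac23\tau^2G$, which proves (2). ∎

In both cases Lemma 5 applies to $w$, so $D(w)<\infty$. Since $u_+\ge\tau w/s$, we obtain $D(u_1)<\infty$. From now on assume $D(u_0)<\infty$.

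### 3.2 The Lyapunov function

Put $m=E_*+\sigma$ and $Z=e+G+\delta v$.

**Proposition 9.** *In each case there is a function $\Phi$ with $\Phi(u)\ge e(u)/S$ and $\Phi(u_0)\le4K$ such that, at every step, some number $Y$ satisfies*

$$\Phi(u)-\Phi(u_+)\ge\tau Y,\qquad Y\ge\frac Z{2S},\qquad\Phi(u)\le7Y+2D(\hat w)+\frac{4e}m.\tag{8}$$

We will use $e(u_0)/S\le\log(S/m)$, and $D(w)=D(\hat w)-\log\|w\|\le D(\hat w)$.

*Proof in case (A).* Replacing $V$ by $V+\sigma$ leaves the iterates, $u_*$, $e$ and $\delta$ unchanged. We may therefore assume $\sigma=0$. Then
$$H_uw=\gamma u,\qquad 0<\gamma=h_u(w)=\lambda(u)-G\le2S.$$

Let $R=\gamma-h_u(u_*)$. By (4), $R=e+N-G$. We also have the sum-of-squares identity

$$R=Q(w)+\int(\lambda_*-\beta\rho)(u-w)^2+\beta\int(uw-\rho)^2.\tag{9}$$

To check it, expand the squares and use $\|u\|^2=(u,w)=1$ together with
$$h_u(w)=Q(w)+\int(\lambda_*-\beta\rho+\beta u^2)w^2,\qquad h_u(u_*)=\lambda_*+\beta\int\rho(u^2-\rho).$$
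By (5) and (9), $R\ge0$.

Lemma 5 gives

$$\gamma\int\rho\,\frac uw+\delta v\le h_u(u_*).\tag{10}$$

Using $\log r\ge1-1/r$ and $R\ge0$, we deduce
$$X:=D(u)-D(w)\ge\int\rho\Big(1-\frac uw\Big)\ge\frac{R+\delta v}{\gamma}\ge\frac{e-G+\delta v}{2S}.$$

Convexity of $D$ gives $D(u_+)\le D(u)-\tau X+\log s$. The term $\log s$ is controlled by the energy, because
$$s^2E(u_+)\le E(z)\le E(u)-\tau G/3.$$
Hence the first two inequalities in (8) hold with
$$\Phi(u)=D(u)+\frac12\log\frac{E(u)}{E_*}+\frac{3e(u)}S,\qquad Y=X+\frac GS.$$
The third follows from $D(u)=X+D(w)\le Y+D(\hat w)$ and $\log(E(u)/E_*)\le e/m$. The bounds $\Phi\ge e/S$ and $\Phi(u_0)\le4K$ are immediate. ∎

*Proof in case (F).* Let $q_*=\sigma+\lambda_*-V_2-\beta\rho$. Then $Pu_*=q_*u_*$ and, by (5), $3\Lambda\le q_*\le2S$. For $f>0$ define the convex functional
$$\Psi(f)=\tfrac12\big(p(f)-p(u_*)\big)+\int q_*\rho\log\frac{u_*}f.$$
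Since $p(f)=Q(f)+\int q_*f^2$, we can write
$$\Psi(f)=\tfrac12Q(f)+\int q_*\rho\,j(f/u_*),\qquad j(t)=\tfrac12(t^2-1)-\log t\ge0.$$
Consequently,

$$0\le\Psi(f)\le\tfrac12Q(f)+S(\|f\|^2-1)+2S\,D(f).\tag{11}$$

*Decrease from $u$ to $w$.* Lemma 5 gives $\int\rho\,qu/w+\delta v\le\int\rho q_*$. Apply $\log r\ge1-1/r$ with $r=q_*w/(qu)$ to obtain

$$\int q_*\rho\log\frac wu\ge\delta v+\int q_*\rho\log\frac q{q_*}\ge\delta v+\int\rho(q-q_*)-\frac1{4\Lambda}\int\rho(q-q_*)^2.\tag{12}$$

The last step uses $q,q_*\ge2\Lambda$ and $\log t\ge t-1-(t-1)^2/(2\min\{t,1\})$.

Now $q-q_*=\gamma-\lambda_*-\beta(u^2-\rho)$. By (4) and (7), its mean under $\rho\,dx$ is
$$\gamma-h_u(u_*)=e+N-p(g,u).$$
By (5), its variance is at most $\beta^2\int\rho(u^2-\rho)^2\le2\lambda_*N\le\Lambda N$. Also $e+N\le\lambda(u)\le\Lambda/2$ and $p(g,u)^2\le\Lambda G/4$. Therefore
$$\int\rho(q-q_*)^2\le2(e+N)^2+2p(g,u)^2+\Lambda N\le\Lambda(e+2N+G/2).$$

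Add $\frac12(p(u)-p(w))=p(g,u)-G/2$ to (12). The terms $p(g,u)$ cancel, leaving
$$X:=\Psi(u)-\Psi(w)\ge\delta v+\tfrac34e+\tfrac12N-\tfrac58G\ge\tfrac12(e+\delta v)-G.$$

*Cost of normalization.* We have $p(u_+)\ge\sigma$, $p(u_*)\le\sigma+E_*\le2\sigma$ and $\sigma\|g\|^2\le G$. Using $\log s\le(s^2-1)/2$,
$$\Psi(u_+)-\Psi(z)=p(u_*)\log s-\tfrac12(s^2-1)p(u_+)\le\tfrac12\sigma(s^2-1)\le\tfrac12\tau G.$$

By convexity, $\Psi(z)\le\Psi(u)-\tau X$. With Lemma 8, this proves the first two inequalities in (8) for
$$\Phi(u)=\frac{\Psi(u)+2e(u)}S,\qquad Y=\frac{X+3G/2}S.$$

For the third, (5) gives $Q(g)\le\int|\nabla g|^2+Vg^2\le G$. Hence

$$Q(\hat w)\le Q(w)\le2Q(u)+2Q(g)\le2(e+G).\tag{13}$$

Also $S(\|w\|^2-1)=S\|g\|^2\le2G$. Applying (11) to $w$,
$$S\Phi(u)=X+\Psi(w)+2e\le X+3(e+G)+2SD(\hat w)\le7SY+2SD(\hat w).$$
Finally, (11) gives $\Phi\ge e/S$ and $\Phi(u_0)\le2D(u_0)+\frac52e(u_0)/S\le4K$. ∎

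### 3.3 The two rates

The energies are nonincreasing. Summing (8) therefore gives
$$4K\ge\sum_{k<n}\tau_k\frac{e(u_k)}{2S}\ge\frac{T_n\,e(u_n)}{2S},$$
which is the gap-free bound.

Inequality (13) holds in case (A) as well, with the same proof. Lemma 6 then gives $\delta\min\{D(\hat w),\frac14\}\le8Z$, and so $\delta\min\{2D(\hat w),1\}\le32Z$. Using (8) and $\bar\delta\le m\le S$,
$$\frac{\bar\delta}S\min\{\Phi(u),1\}\le7Y+\frac{32Z}S+\frac{4e}S\le79\,Y.$$
Thus
$$\Phi(u_+)\le\Phi(u)-\frac{\tau\bar\delta}{80S}\min\{\Phi(u),1\}.$$
By Lemma 7,
$$\frac{e(u_n)}S\le e^{\Phi(u_n)}-1\le\exp\Big(4K-\frac{\bar\delta\,T_n}{80S}\Big).$$
This proves Theorem 1. ∎

## 4. Proof of Theorem 2

By (5), the hypothesis holds if $\sigma\ge2\lambda_*$. Absorb $\sigma$ into $V$, so that $\sigma=0$ and $\beta\rho\le\lambda_*/3$. We use the notation of case (A) with $\tau=1$, so $u_+=\hat w$. The proofs of (9), (10) and $D(u_1)<\infty$ did not use test (2). We may assume $D(u)<\infty$.

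Put $L=4\lambda_*/3$ and $t=\|w\|\ge1$. Then
$$h_u(u_*)\le L,\qquad\lambda_*-\beta\rho\ge L/2,\qquad\|u-w\|^2=t^2-1.$$
Identity (9) gives $R\ge t^2Q(u_+)+\frac L2(t^2-1)$. By Jensen's inequality and (10),
$$e^{D(u)-D(w)}\ge\Big(\int\rho\,\frac uw\Big)^{-1}\ge\frac{\gamma}{h_u(u_*)-\delta v}\ge1+\frac{R+\delta v}L.$$
Since $D(u_+)=D(w)+\log t$, we obtain

$$e^{D(u)-D(u_+)}\ge\frac{1+t^2}{2t}+\frac{t\,Q(u_+)+\delta v/t}L.\tag{14}$$

If $t>2$, the right side is at least $5/4$. If $t\le2$, Lemma 6 bounds it below by $1+\delta\min\{D(u_+),\frac14\}/(4L)$. In both cases it is at least $1+x$, where
$$x=\frac{3\bar\delta}{64\lambda_*}\min\{D(u_+),1\}\le\frac3{64}.$$
Using $\log(1+x)\ge x/(1+x)$, we get
$$D(u)-D(u_+)\ge\frac{\bar\delta}{25\lambda_*}\min\{D(u_+),1\}.$$
Considering separately $D(u_+)\ge D(u)/2$ and $D(u_+)<D(u)/2$ gives
$$D(u)-D(u_+)\ge\frac{\bar\delta}{50\lambda_*}\min\{D(u),1\}.$$

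Lemma 7 now proves the stated contraction. Inequality (14) also gives $Q(u_{n+1})\le L(e^{D(u_n)}-1)$. Exponential convergence in $H_0^1$ follows from (6). ∎

## 5. Discretizations, Corollary 4, and sharpness

**Monotone discretizations.** Replace integrals by sums with positive weights, and $\int|\nabla u|^2$ by $u^T\mathbb Su$. Assume that $\mathbb S$ is symmetric, positive definite and irreducible, with nonpositive off-diagonal entries and nonnegative row sums. This includes second-order finite differences, and lumped linear finite elements under the usual angle condition. The facts about $u_*$ in Section 1.1 remain true [CLLZ2, HLP].

The maximum principles used above hold because $((w-M)_+)^T\mathbb Sw\ge0$ for $M\ge0$, and because $\mathbb S$ plus a nonnegative diagonal matrix has an entrywise positive inverse.

For Lemma 5, put $c_{ij}=-\mathbb S_{ij}u_{*,i}u_{*,j}\ge0$ and $y=\log(w/u_*)$. Then
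$$u_*^T\mathbb Su_*-(u_*^2/w)^T\mathbb Sw=\sum_{i<j}c_{ij}\big(2\cosh(y_i-y_j)-2\big)\ge\sum_{i<j}c_{ij}(y_i-y_j)^2.$$
The last sum equals $Q(u_*y)$, which is at least $\delta v(w)$.

All other steps are unchanged. Thus Theorems 1 and 2 hold for the discrete problem with the same numerical constants.

**Proof of Corollary 4.** The quantities $E_0$, $\Lambda$ and $S$ are at most $CA$, and $S/m\le2$. By (5), $\|u_*\|_\infty^2\le CA/\beta$. Jensen's inequality gives
$$D(u_0)\le2\log\int\rho\Big(\frac{u_*}{u_0}\Big)^{1/2}\le2\log\Big(\|u_*\|_\infty^{5/2}\int u_0^{-1/2}\Big)\le C\log\frac{2A}\beta.$$
The grid sums of $u_0^{-1/2}$ are bounded uniformly in the mesh, so this estimate also holds in the discrete case. Apply Theorem 1. ∎

**Sharpness.** Over the class just described, the form of both bounds is optimal up to constants. Take $\beta=0$ and inverse iteration for the $2\times2$ matrix with diagonal $(1,1+\delta)$, $\delta\le1$, and off-diagonal entries $-\eta$. Start from $u_0=(e^{-k},\sqrt{1-e^{-2k}})$ with $k\ge1$. As $\eta\to0$, we have $D(u_0)\to k$ and
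$$e(u_n)\to\frac{\delta x_n}{1+x_n},\qquad x_n=(e^{2k}-1)(1+\delta)^{-2n}.$$
So there is a delay of order $k/\delta$, followed by exponential decay at a rate of order $\delta$. For $n\ge k$, the choice $\delta=k/(2n)$ gives a limiting error of at least $k/(4n)$.

## 6. Proof of Theorem 3

The idea is to add thin spikes to the initial datum. They carry almost no mass, but their cubes act as a strong, decaying force on the rest of the solution. We use this force to steer a nonpositive datum towards $+u_*$, and then apply a connectedness argument.

Equip $H^{-1}$ with the inner product $\langle f,f'\rangle_-=\langle f,P^{-1}f'\rangle$. For $z\ne0$ put
$$\Pi_zf=P^{-1}\Big(f-\frac{\langle f,z\rangle_-}{\|z\|_-^2}\,z\Big),\qquad\kappa(z)=\frac{\langle u_*,z\rangle_-}{\|z\|_-^2}.$$
Thus $\Pi_zf$ is the $P$-orthogonal projection of $P^{-1}f$ onto $\{\varphi:(\varphi,z)=0\}$. The formula $g(z)=\Pi_z(H_zz)$ extends $g$ off $\mathcal M$.

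Since $\|z\|_-\ge\|z\|^2/\|z\|_P$, the fields $g(z)$ and $\Pi_zu_*$ are bounded and Lipschitz on bounded subsets of $H_0^1\cap\{\|z\|\ge\frac12\}$.

On $\mathcal M$ we have $e(u)\ge\delta(1-(u,u_*)^2)$. Hence $\{u\in\mathcal M:e(u)<\delta\}$ is the disjoint union of the relatively open sets
$$\mathcal O^\pm=\{u\in\mathcal M:e(u)<\delta,\ \pm(u,u_*)>0\}.$$

**Step 1: an auxiliary flow.** Let $\zeta_1>0$ and $\zeta_2$ be the first two normalized eigenfunctions of $P$, with eigenvalues $\nu_1,\nu_2$. Choose the sign of $\zeta_2$ so that $(u_*,\zeta_2)\ge0$. Since $\zeta_2$ changes sign, we can let $w_0$ be the normalization of $\min\{\zeta_2,0\}$. Then $w_0$ is bounded and nonpositive, and $(w_0,\zeta_2)>0$.

Solve $z'=\Pi_zu_*$ with $z(0)=w_0$. The solution stays on $\mathcal M$, and it is global because $\|z'\|_P\le\|u_*\|_-$. We claim that $\kappa(z(s_0))>0$ for some $s_0$.

Otherwise, for all times,
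$$\nu_i\,(z,\zeta_i)'=(u_*,\zeta_i)+|\kappa(z)|\,(z,\zeta_i).$$
For $i=2$ this gives
$$1\ge(z(s),\zeta_2)\ge(w_0,\zeta_2)\exp\Big(\nu_2^{-1}\int_0^s|\kappa|\Big),$$
so $\int_0^\infty|\kappa|<\infty$. For $i=1$ it gives $\nu_1(z,\zeta_1)'\ge(u_*,\zeta_1)-|\kappa|$. Then $(z,\zeta_1)\to\infty$, which is impossible on $\mathcal M$.

**Step 2: a forced gradient flow.** On $\mathcal M$, consider

$$w'=-g(w)+\mu(t)\Pi_wu_*,\qquad\mu(t)=\mu_0e^{-3t},\qquad w(0)=w_0.\tag{15}$$

The function $\mathcal L(t)=e(w)+\mu(t)\|w-u_*\|^2$ satisfies $\mathcal L'\le-2\|w'\|_P^2$. So the solution is global and bounded in $H_0^1$.

As $\mu_0\to\infty$, Gronwall's lemma gives $w(s/\mu_0)\to z(s)$ uniformly on $[0,s_0]$. For large $\mu_0$, at time $t_0=s_0/\mu_0$ we therefore have

$$\kappa(w)>0,\qquad\|w-u_*\|_P<B_1,\tag{16}$$

with $B_1$ independent of $\mu_0$. On the part of $\mathcal M$ in this ball, $g$ and $\gamma$ are bounded.

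Put $\psi=w-u_*$, so that $(w,\psi)=-(u_*,\psi)=\frac12\|\psi\|^2$. Then
$$\tfrac12\big(\|\psi\|_P^2\big)'=-\langle H_ww-H_{u_*}u_*,\psi\rangle+\tfrac12(\lambda_*+\gamma-\mu-\mu\kappa)\|\psi\|^2.$$
Since the cube is monotone, the first term is at most $-\|\psi\|_P^2+\|U\|_\infty\|\psi\|^2$. Moreover, wherever $\kappa(w)=0$,
$$\frac d{dt}\langle w,u_*\rangle_-=-(g(w),P^{-1}u_*)+\mu\|P^{-1}u_*\|^2.$$

These two identities give a constant $\mu_1$, independent of $\mu_0$, such that (16) persists and $\|\psi(t)\|_P\le B_1e^{t_0-t}$ as long as $\mu(t)\ge\mu_1$. This lasts until $t_1=\frac13\log(\mu_0/\mu_1)$, and $t_1\to\infty$ as $\mu_0\to\infty$.

Fix $\mu_0$ so large that $\mathcal L(t_1)\le\delta/2$ and $(w(t_1),u_*)>0$. Monotonicity of $\mathcal L$ yields

$$w(t)\in\mathcal O^+,\qquad e(w(t))\le\delta/2\qquad(t\ge t_1).\tag{17}$$

**Step 3: producing the force with spikes.** For every $\eta\in(0,\frac12)$ there is $0\le\xi\in C_c^\infty(\Omega)$ such that

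$$\|\xi\|\le\eta,\qquad\|\xi f\|\le\eta\|f\|_P\ \ (f\in H_0^1),\qquad\|\beta\xi^3-\mu_0u_*\|_-\le\eta.\tag{18}$$

To construct it, choose $0\le\varphi\in C_c^\infty$ with $\beta\varphi^3$ close to $\mu_0u_*$ in $L^2$. Then choose a smooth periodic $\chi\ge0$ whose means satisfy $\overline{\chi^3}=1$, with $\overline{\chi^2}$ as small as needed. Set $\xi(x)=\varphi(x)\chi(kx_1)$ and let $k\to\infty$.

Then $\xi^3\to\varphi^3$ weakly in $L^2$, hence strongly in $H^{-1}$. Also $\xi^2\to\overline{\chi^2}\varphi^2$ weak-$*$ in $L^\infty$, hence uniformly against the set $\{f^2:\|f\|_P\le1\}$, which is relatively compact in $L^1$. This proves (18).

Choose $c>0$ with $\|cw_0-\xi\|=1$, so that $|c-1|\le\eta$. Let $u$ solve the unforced flow
$$u'=-g(u),\qquad u(0)=cw_0-\xi\le0.$$
This flow is global because it decreases the energy. We show that it enters $\mathcal O^+$ if $\eta$ is small.

Write $g(z)=z+\Theta(z,F(z))$, where
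$$F(z)=(V-U)z+\beta z^3,\qquad\Theta(z,f)=\Pi_zf-\frac{\|z\|^2}{\|z\|_-^2}P^{-1}z.$$
The map $\Theta:L^2\times H^{-1}\to H_0^1$ is Lipschitz on bounded sets on which $\|z\|_-$ is bounded below.

Set $y(t)=u(t)+e^{-t}\xi$. Then $y'=-y-\Theta(u,F(u))$. Fix an open ball $\mathcal B\subset H_0^1$ containing unit neighbourhoods of both the trajectory (15) and the set $\{E\le E_*+\delta\}$. We have $\|u-y\|\le\eta e^{-t}$. While $y\in\mathcal B$, we also have
$$\|F(u)-F(y)+\mu(t)u_*\|_-\le C\eta e^{-t}.$$
This follows by expanding $(y-e^{-t}\xi)^3$ and using (18), with
$$\Big|\int\xi y^2f\Big|\le\|\xi f\|\,\|y\|_{L^4}^2,\qquad\Big|\int\xi^2yf\Big|\le\|\xi y\|\,\|\xi f\|.$$
Consequently, for small $\eta$ and while $y\in\mathcal B$,

$$y'=-g(y)+\mu(t)\Pi_yu_*+r(t),\qquad\|r(t)\|_P\le C\eta e^{-t},\tag{19}$$

with $C$ independent of $t$ and $\eta$.

By Gronwall's lemma, $y\to w$ in $H_0^1$, uniformly on bounded time intervals, as $\eta\to0$. Since $\langle H_yy,g(y)\rangle\ge0$, equation (19) also gives $\frac d{dt}E(y)\le C'e^{-t}$ while $y\in\mathcal B$, with $C'$ independent of $\eta$.

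Choose $T\ge t_1$ with $C'e^{-T}\le\delta/8$. By (17), for small $\eta$ we have $E(y(T))\le E_*+5\delta/8$ and $\hat y(T)\in\mathcal O^+$. It follows that $y$ never leaves $\mathcal B$ and that $E(y(t))\le E_*+3\delta/4$ for $t\ge T$.

Since $|\|y\|-1|\le\eta e^{-t}$, decreasing $\eta$ ensures $e(\hat y(t))\le7\delta/8$ for all $t\ge T$. By continuity, $\hat y(t)$ stays in $\mathcal O^+$, with $(\hat y,u_*)\ge8^{-1/2}$. Finally, $u(t)-\hat y(t)\to0$ in $H_0^1$ as $t\to\infty$. Hence $u(t)\in\mathcal O^+$ for large $t$.

**Step 4: the discrete iteration.** The field $g$ is odd. So the flow from the bounded nonnegative function $u^0=-u(0)$ enters $\mathcal O^-$. For $\theta\in[0,1]$, let $u^\theta$ be the normalization of $(1-\theta)u^0+\theta u_*$. This arc is bounded in $H_0^1\cap L^\infty$. It lies in a sublevel set $\{E\le B_2\}$, where we take $B_2\ge E_*+\delta$.

On this sublevel set of $\mathcal M$, (3) gives
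$$E(u-\tau g)-E(u)\le(-2\tau+C\tau^2)\|g\|_P^2\qquad(0\le\tau\le1).$$
So every step $\tau\le\tau_0$ decreases the energy if $\tau_0$ is small. Each iterate is joined to the next by the normalized segment $u-\tau'g$, $0\le\tau'\le\tau$, on which the energy is at most $E(u)$. Thus $\mathcal O^+$ and $\mathcal O^-$ are each invariant under (1).

The iteration map is $u-\tau g(u)+O(\tau^2)$, uniformly on the sublevel set. The standard error estimate for Euler's method shows, after decreasing $\tau_0$, that the iterates from $u^0$ enter $\mathcal O^-$ for every $\tau\le\tau_0$.

Fix such a $\tau$. Let $I^\pm$ be the set of $\theta$ for which the iterates from $u^\theta$ enter $\mathcal O^\pm$. These sets are disjoint and open in $[0,1]$, with $0\in I^-$ and $1\in I^+$. Hence some $\theta\in(0,1)$ belongs to neither. The datum $u^\theta$ is strictly positive, and its iterates satisfy $e(u_n)\ge\delta$ for all $n$. ∎

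## References

- **[AHP]** R. Altmann, P. Henning, D. Peterseim, *The J-method for the Gross–Pitaevskii eigenvalue problem*, Numer. Math. 148 (2021).
- **[BD]** W. Bao, Q. Du, *Computing the ground state solution of Bose–Einstein condensates by a normalized gradient flow*, SIAM J. Sci. Comput. 25 (2004).
- **[BT]** A. Beck, M. Teboulle, *Mirror descent and nonlinear projected subgradient methods for convex optimization*, Oper. Res. Lett. 31 (2003).
- **[CCM]** E. Cancès, R. Chakir, Y. Maday, *Numerical analysis of nonlinear eigenvalue problems*, J. Sci. Comput. 45 (2010).
- **[CLLZ1]** Z. Chen, J. Lu, Y. Lu, X. Zhang, *On the convergence of Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem*, SIAM J. Numer. Anal. 62 (2024).
- **[CLLZ2]** Z. Chen, J. Lu, Y. Lu, X. Zhang, *Fully discretized Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem*, Math. Comp. 94 (2025).
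- **[FT]** Z. Feng, Q. Tang, *On preconditioned Riemannian gradient methods for minimizing the Gross–Pitaevskii energy functional*, arXiv:2510.13516.
- **[FTW]** Feng, Tang, Wang, *On the discrete normalized gradient flow for computing ground states of rotating Bose–Einstein condensates: energy dissipation and global convergence* (2025).
- **[H]** P. Henning, *The dependency of spectral gaps on the convergence of the inverse iteration for a nonlinear eigenvector problem*, Math. Models Methods Appl. Sci. 33 (2023).
- **[HJ]** P. Henning, E. Jarlebring, *The Gross–Pitaevskii equation and eigenvector nonlinearities: numerical methods and algorithms*, SIAM Rev. 67 (2025).
- **[HLP]** M. Hauck, Y. Liang, D. Peterseim, *Positivity preserving finite element method for the Gross–Pitaevskii ground state: discrete uniqueness and global convergence* (2024).
- **[HP]** P. Henning, D. Peterseim, *Sobolev gradient flow for the Gross–Pitaevskii eigenvalue problem: global convergence and computational efficiency*, SIAM J. Numer. Anal. 58 (2020).
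- **[KW]** J. Kuczyński, H. Woźniakowski, *Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start*, SIAM J. Matrix Anal. Appl. 13 (1992).
- **[LZZ]** J. Li, S. Zheng, X. Zhang, *Global convergence of an efficient splitting method for the defocusing Gross–Pitaevskii ground state problem*, arXiv:2609.13509.
- **[N]** K. Neklyudov et al., *Wasserstein quantum Monte Carlo: a novel approach for solving the quantum many-body Schrödinger equation*, arXiv:2307.07050.
- **[Z]** Z. Zhang, *Exponential convergence of Sobolev gradient descent for a class of nonlinear eigenproblems*, Commun. Math. Sci. 20 (2022).
- **[ZZ]** S. Zheng, X. Zhang, *Riemannian Hessian analysis of Sobolev gradient flows for the Gross–Pitaevskii ground state problem*, arXiv:2610.12833.
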